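\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Sharp density estimates]{Sharp density estimates for quasiminimizers of degenerate Ginzburg-Landau energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $Q$-minimizers of phase transition energies modeled on
\[
\int_\Omega\Big\{|\nabla v|^p+(1-v^2)^m\Big\}dx,\qquad 1<p<m,\quad \Omega\subset\mathbb R^n.
\]
Let $q=\frac{pm}{m-p}$. We prove that a phase has positive density in all large balls once it has volume $C\rho^{n-q-c/Q}$ in one ball $B_\rho$, whereas a theorem of Savin-Zhang requires volume $\epsilon\rho^n$. For $q<n$ and large $Q$, our exponent is optimal up to the value of $c$. It follows that the density estimate holds for all quasiminimizers, with no initial volume assumption, if and only if $q\ge n$. This answers a question of Dipierro-Farina-Valdinoci. For minimizers, we prove the density estimate for every continuous double-well potential.
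\end{abstract}

\maketitle

\section{Introduction}

In the Ginzburg-Landau description of phase coexistence, the state of a material is a function $u:\Omega\to[-1,1]$, and the values $\pm1$ are the pure phases. Throughout, $\Omega\subset\mathbb R^n$ is open and $n\ge2$. The model energy is
\begin{equation}\label{model}
J_0(v,\Omega)=\int_\Omega\Big\{|\nabla v|^p+(1-v^2)^m\Big\}dx .
\end{equation}
For $p=m=2$, blow-downs of minimizers subconverge in $L^1_{loc}$ to two pure phases separated by a minimal surface \cite{M}. Caffarelli and C\'ordoba \cite{CC} showed that the level sets converge locally uniformly. Their tool was the \emph{density estimate}: if $u(0)=0$, then
\begin{equation}\label{density}
V_R:=\Big|\{u\ge0\}\cap B_R\Big|\ge\delta R^n
\end{equation}
for all large $R$ with $B_R\subset\Omega$. For the range $m\le p$ see \cite{PV,FV}.

This paper concerns the degenerate range $1<p<m$. There the one-dimensional transition approaches the wells like $|x|^{-\alpha}$, and its energy density decays like $|x|^{-q}$, where
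\[
\alpha=\frac{p}{m-p},\qquad q=\frac{pm}{m-p}=\alpha m=(\alpha+1)p.
\]
We work with energies
\begin{equation}\label{energy}
J(v,\Omega)=\int_\Omega E(\nabla v,v,x)\,dx,
\end{equation}
where $E$ is a Borel function and, for constants $0<\lambda\le\Lambda$,
\begin{equation}\label{growth}
\lambda\big(|\xi|^p+(1+\tau)^m\chi_{\{\tau\le0\}}\big)\le E(\xi,\tau,x)\le\Lambda\big(|\xi|^p+(1+\tau)^m\big).
\end{equation}

\begin{definition}
Let $Q\ge1$. A function $u\in W^{1,p}_{loc}(\Omega,[-1,1])$ is a \emph{$Q$-minimizer} of $J$ if
\begin{equation}\label{Qmin}
J(u,A)\le Q\,J(v,A)
\end{equation}
whenever $A\Subset\Omega$ is open and $v\in W^{1,p}_{loc}(\Omega,[-1,1])$ equals $u$ a.e.\ outside $A$. A \emph{minimizer} is a $1$-minimizer.
\end{definition}

Dipierro, Farina and Valdinoci \cite{DFV} proved \eqref{density} for Lipschitz $Q$-minimizers when $q>n$, and asked whether this condition is sharp \cite[Remark 1.7]{DFV}. Savin and Zhang \cite[Theorem 1.1]{SZ} treated all $m>p$, under the hypothesis
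\begin{equation}\label{SZhyp}
V_\rho\ge\epsilon\rho^n\quad\mbox{for some }\rho\ge\rho_0(\epsilon).
\end{equation}
Our main result lowers the exponent in \eqref{SZhyp} from $n$ to a number below $n-q$, and contains both theorems.

\begin{theorem}\label{thm1}
Let $1<p<m$, and let $u$ be a $Q$-minimizer of \eqref{energy}, with $E$ satisfying \eqref{growth}. Set
\[
\eta=\frac{c_*\lambda}{\Lambda Q},
\]
where $c_*>0$ is a small constant depending only on $n$ and $p$. There are positive constants $C_0,\delta,R_0$, depending only on $n,p,m,Q,\lambda,\Lambda$, with the following properties.
\begin{itemize}
\item[(i)] If for some $\rho\ge1$
\begin{equation}\label{hyp}
V_\rho\ge C_0\,\rho^{\,n-q-\eta},
\end{equation}
then $V_R\ge\delta R^n$ for all $R\ge2\rho$ with $B_R\subset\Omega$.
\item[(ii)] If $q>n-\eta$ and $u(0)\ge0$, then $V_R\ge\delta R^n$ for all $R\ge R_0$ with $B_R\subset\Omega$.
\end{itemize}
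\end{theorem}

One would like to drop the initial hypothesis for all $m$. The next theorem shows that this is impossible, even for minimizers.

\begin{theorem}\label{thm2}
Let $1<p<m$ and $q<n$.
\begin{itemize}
\item[(i)] There are $c,C>0$, depending only on $n,p,m$, such that for every $d\in[0,n-q)$ the energy \eqref{model} has a Lipschitz $Q$-minimizer $u$ in $\mathbb R^n$ with
\[
Q=\frac{C}{n-q-d},\qquad u(0)=\frac12,\qquad cR^d\le V_R\le CR^d\quad\mbox{for all }R\ge1 .
\]
\item[(ii)] There is a continuous function $b(\tau,x)$, smooth in $\tau$ and bounded between two positive constants, such that
\[
\int\Big\{|\nabla v|^p+b(v,x)(1-v^2)^m\Big\}dx
\]
has a minimizer $u$ in $\mathbb R^n$ with $u(0)=\frac12$ and $u(x)\to-1$ as $|x|\to\infty$.
\end{itemize}
\end{theorem}

After a translation these examples vanish at the origin. We therefore obtain the answer to the question in \cite{DFV}, endpoint included.

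\begin{corollary}
Let $1<p<m$. The density estimate \eqref{density} holds for every $Q$ and all $Q$-minimizers of \eqref{model} with $u(0)=0$ if and only if $q\ge n$, that is, if and only if
\[
p\ge n,\qquad\mbox{or}\qquad p<n\ \mbox{ and }\ m\le\frac{np}{n-p}.
\]
\end{corollary}

\begin{remark}
The dependence of $\eta$ on $Q$ also has the correct order. For the energy \eqref{model} with $q<n$, let $d(Q)$ be the infimum of the exponents that can replace $n-q-\eta$ in Theorem \ref{thm1}(i). The two theorems give, for all large $Q$,
\[
n-q-\frac CQ\le d(Q)\le n-q-\frac cQ ,
\]
with $c,C>0$ depending only on $n,p,m$. We do not determine the best constants.
\end{remark}

The proof of Theorem \ref{thm1} goes from large scales to small ones. If $V_R/R^n$ is small, then $u$ is close to $-1$ on average in every ball of a fixed large radius. This is essentially the contrapositive of \cite[Theorem 1.1]{SZ}, and we give a short proof that works for wells of any shape. It allows us to ignore the well at $+1$. We then compare $u$ with its Lipschitz truncations, cut off at a height matched to their slope. This gives a higher integrability estimate for the energy density, which is incompatible with \eqref{hyp}. Lipschitz truncation comes from Acerbi-Fusco \cite{AF}, and integration over the truncation level from Lewis \cite{Lew}; see \cite{Sch} for a recent application to minimizers. The examples in Theorem \ref{thm2} rest on a Hardy inequality for the distance to a sparse set, of the kind studied in \cite{Leh}.

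We turn finally to minimizers of energies with more structure. Savin and Zhang \cite[Theorem 3.1]{SZ} proved \eqref{density} without \eqref{SZhyp} for $\int|\nabla v|^p+W(v)$, when $W$ is $C^1$ and both $W$ and $W'$ have power behavior at the wells. Zhang \cite{Z} allowed measurable coefficients, for $1<p<\frac n{n-1}$ and $W(\tau,x)\sim(1-\tau^2)^m$ monotone on each side of $\tau=0$. Related results for power-like wells are in \cite{DFGV} for nonlocal energies and in \cite{CDL} for critical points. We show that no condition at the wells is needed.

\begin{theorem}\label{thm3}
Let $p>1$, and let $W\in C([-1,1])$ satisfy $W(\pm1)=0$ and $W>0$ in $(-1,1)$. There are $\delta,R_0>0$, depending only on $n,p,W$, such that every minimizer of $\int\{|\nabla v|^p+W(v)\}dx$ in $\Omega$ with $u(0)=0$ satisfies
\[
\Big|\{u\ge0\}\cap B_R\Big|\ge\delta R^n\quad\mbox{and}\quad\Big|\{u\le0\}\cap B_R\Big|\ge\delta R^n
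\]
for all $R\ge R_0$ with $B_R\subset\Omega$.
\end{theorem}

\begin{remark}
Theorem \ref{thm4} below is more general. It allows measurable coefficients and $Q$ close to $1$, and it extends the theorem of \cite{Z} to all $p>1$ and to wells of arbitrary degeneracy.
\end{remark}

\section{Proof of Theorem \ref{thm1}}

From now on we use the variable
\[
w=1+u\in[0,2],
\]
and regard energies and potentials as functions of it. Thus competitors take values in $[0,2]$, and $V_R=|\{w\ge1\}\cap B_R|$.

In the first two subsections we assume only that
\begin{equation}\label{general}
\lambda|\xi|^p+\omega_-(t)\chi_{\{t\le1\}}\le E(\xi,t,x)\le\Lambda|\xi|^p+\omega_+(t),
\end{equation}
where $\omega_\pm$ are \emph{moduli}, that is, continuous nondecreasing functions on $[0,2]$ vanishing exactly at $0$. Constants $c,C$ may depend on $n,p,Q,\lambda,\Lambda,\omega_\pm$ and are called universal. The letter $K$ is reserved for constants $K\ge1$ that depend only on $n$ and $p$.

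\subsection{Basic estimates}
By outer regularity of Lebesgue measure, \eqref{Qmin} also holds for measurable sets $A\Subset\Omega$.

Truncating competitors to $[0,2]$, we see that $w$ is a bounded quasiminimizer of $\int(1+|\nabla v|^p)$, with a universal constant. By \cite{GG} (see also \cite[Chapter 7]{G}), $w$ is continuous, and its H\"older exponent and norm in $B_1$ are universally controlled when $B_2\subset\Omega$. In particular,
\begin{equation}\label{start}
w(0)\ge1,\ B_2\subset\Omega\quad\Longrightarrow\quad|\{w\ge1/2\}\cap B_1|\ge c .
\end{equation}

Let $r\ge1$, $B_{r+1}(x)\Subset\Omega$ and $\psi(y)=2(|y-x|-r)_+$. Comparing $w$ with $\min\{w,\psi\}$ on the set $B_r(x)\cup\{w>\psi\}$ gives the usual bound
\begin{equation}\label{upper}
J(w,B_r(x))\le QJ(\psi,B_{r+1}(x))\le Cr^{n-1}.
\end{equation}

We shall also use the following standard fact \cite[Lemma 6.1]{G}.

\begin{lemma}\label{iteration}
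Let $Y\ge0$ be bounded on $[a,b]$, and let $A\ge0$, $\kappa>0$. If $Y(r)\le\frac12Y(s)+A(s-r)^{-\kappa}$ for all $a\le r<s\le b$, then $Y(a)\le C(\kappa)A(b-a)^{-\kappa}$.
\end{lemma}

\subsection{Small density passes to smaller balls}
The proof of the next lemma uses only a cutoff function and the Sobolev inequality; compare the appendix of \cite{CMN}, and the choice of a good annulus in \cite{Z}.

\begin{lemma}\label{small}
Assume \eqref{general}. For each $\sigma>0$ there are $\delta_\sigma>0$ and $r_\sigma\ge2$, depending only on $\sigma$ and the universal constants, such that if $B_R\subset\Omega$ and $V_R\le\delta_\sigma R^n$, then
\[
\fint_{B_r(x)}w\le\sigma\qquad\mbox{for all }x\in B_{3R/4},\quad r_\sigma\le r\le R/8 .
\]
\end{lemma}

\begin{proof}
Fix $x\in B_{3R/4}$. All balls in this proof are centered at $x$. For $2\le r\le R/8$ put
\[
\mu(r)=r^{-n}|\{w\ge1\}\cap B_r|,\qquad\omega(t)=t+t^p+\omega_+(t).
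\]
By \eqref{upper}, $|\{h<w<1\}\cap B_r|\le Cr^{n-1}/\omega_-(h)$ for $0<h<1$. Hence
\begin{equation}\label{avg}
r^{-n}\int_{B_r}\big(|\nabla w|^p+\omega(w)\big)\le C\big(\mu(r)+e(r)\big),
\end{equation}
where
\[
e(r)=\frac1r+\inf_{0<h<1}\Big\{\omega(h)+\frac1{r\,\omega_-(h)}\Big\}\longrightarrow0\qquad\mbox{as }r\to\infty .
\]
The set $B_r\setminus B_{r/2}$ contains at least $r/4$ disjoint annuli of width $1$. One of them, $\Gamma=B_{s+1}\setminus B_s$, satisfies
\[
\int_\Gamma\big(|\nabla w|^p+\omega(w)\big)\le Cr^{n-1}\big(\mu(r)+e(r)\big).
\]
Let $\zeta$ be the $1$-Lipschitz radial cutoff equal to $1$ in $B_s$ and to $0$ outside $B_{s+1}$. The competitor $(1-\zeta)w$ has no energy in $B_s$, so
\[
J(w,B_{s+1})\le C\int_\Gamma\big(|\nabla w|^p+\omega(w)\big).
\]
The function $\phi=\min\{1,(2w-1)_+\}$ satisfies $\phi\le w$ and
\[
|\nabla\phi|\le2(1+|\nabla w|^p)\chi_{\{1/2<w<1\}}\le CE(\nabla w,w,\cdot).
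\]
The $W^{1,1}$ Sobolev inequality for $\zeta\phi$ therefore gives
\[
|\{w\ge1\}\cap B_{r/2}|^{\frac{n-1}n}\le CJ(w,B_{s+1})+C\int_\Gamma w\le Cr^{n-1}\big(\mu(r)+e(r)\big).
\]
In other words,
\begin{equation}\label{decay}
\mu(r/2)\le C_1\big(\mu(r)+e(r)\big)^{\frac n{n-1}}.
\end{equation}

Take $\kappa>0$ so small that $C_1(2\kappa)^{\frac n{n-1}}\le\kappa$. Choose $r_\sigma\ge2$ with $e(r)\le\kappa$ for $r\ge r_\sigma$, and let $\delta_\sigma=8^{-n}\kappa$. Then $\mu(R/8)\le\kappa$, and \eqref{decay} gives $\mu(r)\le\kappa$ for every $r=2^{-j}R/8\ge r_\sigma$, $j\ge0$. By \eqref{avg}, $\fint_{B_r}w\le C\kappa$ for these radii, and hence, with a larger $C$, for all $r\in[r_\sigma,R/8]$. It remains to require $C\kappa\le\sigma$.
\end{proof}

\subsection{A maximal function}
For the rest of this section we assume \eqref{growth}. Let $\delta$ and $r_*$ be the constants of Lemma \ref{small} for $\sigma=2^{-n-1}$. We suppose that
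\begin{equation}\label{contra}
B_R\subset\Omega,\qquad V_R\le\delta R^n,
\end{equation}
and we shall prove that
\begin{equation}\label{goal}
|\{w\ge1/2\}\cap B_\rho|\le C_2\,\rho^{n-q-\eta}\qquad\mbox{for all }1\le\rho\le R/2 .
\end{equation}
This is trivial for $\rho\le4r_*$. So let $\rho>4r_*$, which implies $r_*\le R/8$.

Fix $s\in[\rho,\frac32\rho]$, so that $B_s\subset B_{3R/4}$. Define
\[
f=|\nabla w|+w^{m/p}\chi_{\{w\le1\}},\qquad g=M(f\chi_{B_s}),
\]
where $M$ is the centered Hardy-Littlewood maximal operator. Then $\lambda f^p\le KE(\nabla w,w,\cdot)$, and $f\le g$ a.e.\ in $B_s$.

For $x\in B_s$ and $0<\ell\le4s$, the convex set $B'_\ell(x)=B_\ell(x)\cap B_s$ contains a ball of radius $\frac12\min\{\ell,s\}$. Apply the Poincar\'e inequality on the sets $B'_{2^{-j}\ell}(x)$, $j\ge0$, and sum. Since $w$ is continuous, this gives
\begin{equation}\label{poinc}
\fint_{B'_\ell(x)}|w-w(x)|\le K\ell\,g(x).
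\end{equation}
For $\ell=|x-y|$ we have $B'_\ell(x)\subset B'_{2\ell}(y)$, and so
\begin{equation}\label{lip}
|w(x)-w(y)|\le K|x-y|\big(g(x)+g(y)\big),\qquad x,y\in B_s .
\end{equation}
For $\ell=r_*$, \eqref{poinc} and Lemma \ref{small} give
\[
w(x)\le2^n\fint_{B_{r_*}(x)}w+Kr_*g(x)\le\frac12+Kr_*g(x).
\]
Thus $w\le1$ wherever $g\le t_0:=(2Kr_*)^{-1}$. Since $f\le g$ and $w\le2$, it follows that
\begin{equation}\label{height}
w^m\le g^p\ \mbox{ a.e.\ in }B_s\cap\{g\le t_0\},\qquad w^m\le Cg^p\ \mbox{ a.e.\ in }B_s .
\end{equation}
This is the only place where the smallness of $V_R$ is used.

\subsection{An energy competitor}
For $0<t<t_0$ let $A_t=B_s\cap\{g>t\}$. By \eqref{lip}, $w$ is $Kt$-Lipschitz on $B_s\setminus A_t$. Extend it to $\mathbb R^n$ with the same Lipschitz constant, and truncate the extension to $[0,t^{p/m}]$. Call the result $w_t$, with $w_t=0$ if $A_t=B_s$. By \eqref{height},
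\begin{equation}\label{wt}
w_t=w\ \mbox{ a.e.\ in }B_s\setminus A_t,\qquad|\nabla w_t|^p+w_t^m\le Kt^p .
\end{equation}

Let $\rho\le r<s$, and let $N$ be an integer to be chosen. Put $\ell=(s-r)/N$, $r_i=r+i\ell$ and $\Gamma_i=B_{r_i}\setminus B_{r_{i-1}}$. For $1\le i\le N$, let $\zeta_i$ be the radial cutoff equal to $1$ in $B_{r_{i-1}}$ and to $0$ outside $B_{r_i}$, with $|\nabla\zeta_i|\le1/\ell$. The competitor
\[
v=(1-\zeta_i)w+\zeta_iw_t
\]
equals $w$ a.e.\ outside $A_t\cap B_{r_i}$, and equals $w_t$ in $B_{r_{i-1}}$. In $A_t\cap\Gamma_i$ we have $t<g$, so \eqref{height} and \eqref{wt} give
\[
|\nabla v|^p+v^m\le C\big(g^p+\ell^{-p}g^{p^2/m}\big)\le C\big(g^p+\ell^{-q}\big).
\]
The last step is Young's inequality with exponents $\frac mp$ and $\frac m{m-p}$. Apply \eqref{Qmin} on $A_t\cap B_{r_i}$, and average over $i$. With $Q'=Q\Lambda/\lambda$, we obtain
\begin{equation}\label{level}
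\int_{A_t\cap B_r}f^p\le KQ'\,t^p|A_t|+\frac CN\int_{A_t}\big(g^p+\ell^{-q}\big),
\end{equation}
where $C$ does not depend on $N$.

\subsection{Integration over the truncation level}
For $0<\eta\le1$ set
\[
\Phi(t)=t^p\min\{t,t_0\}^\eta,\qquad Y(r)=\int_{B_r}\Phi(f),\qquad\bar q=q\Big(1+\frac\eta p\Big).
\]
Note that $Y(\frac32\rho)<\infty$, because $\Phi(f)\le f^p$. We have the weak type inequality $|\{g>t\}|\le Kt^{-1}\int_{B_s\cap\{f>t/2\}}f$, and also $\Phi'(t)\le(p+1)t^{p-1}\min\{t,t_0\}^\eta$. Since $p>1$, these give
\begin{equation}\label{maximal}
\int_{B_s}\Phi(g)\le K\int_{B_s}f\int_0^{2f}\frac{\Phi'(t)}t\,dt\,dx\le KY(s),
\end{equation}
with $K$ independent of $\eta$ and $t_0$.

Multiply \eqref{level} by $\eta t^{\eta-1}$ and integrate over $0<t<t_0$. Writing $\bar g=\min\{g,t_0\}$, we get
\[
\int_{B_r}f^p\bar g^\eta\le KQ'\frac\eta{p+\eta}\int_{B_s}\bar g^{p+\eta}+\frac CN\int_{B_s}\big(g^p+\ell^{-q}\big)\bar g^\eta .
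\]
The left side is at least $Y(r)$. On the right, $\bar g^{p+\eta}\le g^p\bar g^\eta=\Phi(g)$. Moreover $\ell^{-q}\bar g^\eta\le\Phi(g)+\ell^{-\bar q}$, as one sees by distinguishing whether $g^p\ge\ell^{-q}$ or not. By \eqref{maximal},
\begin{equation}\label{Yineq}
Y(r)\le\Big(K_1Q'\eta+\frac{C_3}N\Big)Y(s)+CN^{\bar q}\rho^n(s-r)^{-\bar q},
\end{equation}
with $K_1=K_1(n,p)\ge1$. We now fix
\[
c_*=\frac1{4K_1},\qquad\eta=\frac{c_*}{Q'},\qquad N=\lceil4C_3\rceil .
\]
Inequality \eqref{Yineq} no longer involves $g$, and it holds for all $\rho\le r<s\le\frac32\rho$. By Lemma \ref{iteration}, and since $q>p$,
\[
Y(\rho)\le C\rho^{n-\bar q}\le C\rho^{n-q-\eta}.
\]

\subsection{Conclusion}
Take $s=\rho$ in the definition of $g$. By \eqref{height}, $g\ge c$ a.e.\ in $\{w\ge1/2\}\cap B_\rho$. By \eqref{maximal}, this set has measure at most $CY(\rho)$. Thus \eqref{contra} implies \eqref{goal}.

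Part (i) of Theorem \ref{thm1} follows with $C_0=2C_2$, since \eqref{hyp} then contradicts \eqref{goal}. For part (ii), suppose that $u(0)\ge0$ and that \eqref{contra} holds for some $R\ge2$. By \eqref{start} and \eqref{goal},
\[
c\le C_2(R/2)^{n-q-\eta}.
\]
The exponent is negative, so $R$ is bounded by a universal constant. \qed

\section{Proof of Theorem \ref{thm2}}

In this section $q<n$, $0\le d<n-q$, and
\[
\gamma=n-q-d\in(0,n),\qquad p'=\frac p{p-1}.
\]
Constants $c,C$ depend only on $n,p,m$. In the variable $w$ the model potential is $P(t)=t^m(2-t)^m$.

\subsection{A sparse set and a Hardy inequality}
Let $S$ be the set of integers $j\ge0$ with $\lfloor(j+1)d/n\rfloor>\lfloor jd/n\rfloor$. For integers $0\le j\le k$, the cardinality of $S\cap[j,k)$ differs from $(k-j)d/n$ by less than $1$. Let $Z\subset\mathbb Z^n$ consist of the points whose coordinates are finite, possibly empty, sums of distinct powers $2^j$ with $j\in S$. Then $0\in Z$, and $Z=\{0\}$ if $d=0$. Counting binary digits, we find that
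\begin{equation}\label{count}
cR^d\le\#(Z\cap B_R)\le CR^d\qquad\mbox{for }R\ge1/2,
\end{equation}
and that each half-open dyadic cube of side $2^k$ contains at most $2^{n+(k-j)d}$ dyadic cubes of side $2^j$ that meet $Z$.

Put $D_0=\max\{1,\dist(\cdot,Z)\}$. Let $D$ be any $1$-Lipschitz function with $D_0\le D\le2D_0$, and define
\begin{equation}\label{example}
w=\tfrac32D^{-\alpha}.
\end{equation}
Since $q=\alpha m=(\alpha+1)p$ and $\frac54w\le\frac{15}8<2$, we have
\begin{equation}\label{size}
|\nabla w|^p+P(w)\le CD^{-q},\qquad P(t)\ge cD^{-q}\quad\mbox{for }\tfrac34w\le t\le\tfrac54w .
\end{equation}

\begin{lemma}\label{hardy}
Let $v\in W^{1,p}_{loc}(\mathbb R^n,[0,2])$ equal $w$ outside a bounded set. Put $z=v/w-1$ and $\mathcal T=\{\frac18<|z|<\frac14\}$. Then
\[
\int_{\{|z|\ge1/4\}}D^{-q}\le\frac C\gamma\int_{\mathcal T}\Big(D^{-q/p'}|\nabla v|+D^{-q}\Big).
\]
\end{lemma}

\begin{proof}
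We first show that
\begin{equation}\label{ball}
\int_{B_r(y)}D^{-q}\le\frac C\gamma\,r^{n-q}\qquad\mbox{for all }y\in\mathbb R^n,\ r>0 .
\end{equation}
This is clear for $r\le1$. Otherwise let $2^{k-1}<r\le2^k$. For $0\le j\le k$, the count of dyadic cubes gives $|\{D_0\le2^j\}\cap B_r(y)|\le C2^{(k-j)d+jn}$. Hence
\[
\int_{B_r(y)}D^{-q}\le Cr^{n-q}+C\sum_{j=0}^k2^{(k-j)d+j(n-q)}\le Cr^{n-q}\sum_{i=0}^\infty2^{-i\gamma},
\]
which proves \eqref{ball}.

Next, $D\ge D(y)/2$ in $B_{D(y)/2}(y)$. Use this inside that ball, and use \eqref{ball} on the dyadic annuli around it. Since $q>1$, we obtain
\[
\int_{\mathbb R^n}\frac{D(x)^{-q}}{|x-y|^{n-1}}\,dx\le CD(y)^{1-q}+\frac C\gamma\sum_{i=0}^\infty\big(2^iD(y)\big)^{1-q}\le\frac C\gamma D(y)^{1-q}.
\]
A compactly supported $\phi\in W^{1,1}$ satisfies $|\phi(x)|\le C\int|x-y|^{1-n}|\nabla\phi(y)|\,dy$ for a.e.\ $x$. By Fubini's theorem,
\[
\int|\phi|D^{-q}\le\frac C\gamma\int|\nabla\phi|D^{1-q}.
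\]
We apply this to $\phi=\min\{1,(8|z|-1)_+\}$. This function equals $1$ on $\{|z|\ge1/4\}$ and satisfies $|\nabla\phi|\le C(D^\alpha|\nabla v|+D^{-1})\chi_{\mathcal T}$ a.e. Since $\alpha+1-q=-q/p'$, the lemma follows.
\end{proof}

\subsection{The $Q$-minimizers}
Take $D=D_0$ and $u=w-1$. Then $u$ is Lipschitz, $u(0)=\frac12$, and
\[
\{u\ge0\}=\big\{\dist(\cdot,Z)\le(3/2)^{1/\alpha}\big\}.
\]
By \eqref{count}, $cR^d\le V_R\le CR^d$ for $R\ge1$.

Let $v$ be a competitor that equals $w$ outside a bounded open set $A$. Up to a null set, $\mathcal T\subset A$. By \eqref{size}, Lemma \ref{hardy} and Young's inequality,
\[
J_0(w,A)\le C\int_AD^{-q}\le\frac C\gamma\int_{A\cap\{|z|<1/4\}}\big(|\nabla v|^p+D^{-q}\big)\le\frac C\gamma J_0(v,A).
\]
This proves part (i).

\subsection{An exact minimizer}
Now take $d=0$ and $D=(1+|x|^{p'})^{1/p'}$ in \eqref{example}. Direct computation gives
\[
X:=p|\nabla w|^{p-2}\nabla w=-c_0D^{\alpha-q}x,\qquad\dv X=-c_0D^{\alpha-q}\Big(n-(q-\alpha)\frac{|x|^{p'}}{D^{p'}}\Big),
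\]
where $c_0=p(3\alpha/2)^{p-1}$. Thus $X\in C^1$. Since $0<q-\alpha<n$,
\begin{equation}\label{divX}
-CD^{-q}\le w\dv X\le0 .
\end{equation}
Consequently
\[
\beta(x)=\frac{w\big(\dv X-P'(w)\big)}{P(w)}
\]
is bounded and continuous. For a constant $L\ge1+\sup\beta^2$ to be chosen, define
\[
b(t,x)=\frac{1+\beta(x)z+Lz^2}{1+z^2},\qquad z=\frac t{w(x)}-1 .
\]
Then $b(w(x),x)=1$, and $|\beta z|\le\frac12(1+\beta^2z^2)$ shows that $\frac12\le b\le2L$. Let $J$ be the energy with density $|\xi|^p+b(t,x)P(t)$, and set
\[
H(t,x)=b(t,x)P(t)-P(w)-zw\dv X .
\]
Since $z\ge-1$, \eqref{size} and \eqref{divX} give
\begin{equation}\label{H1}
H\ge-C_4D^{-q}\qquad\mbox{for all }t\in[0,2].
\end{equation}
For fixed $x$, consider the function
\[
z\mapsto\frac{1+\beta z}{1+z^2}P\big((1+z)w\big)-P(w)-zw\dv X .
\]
By the choice of $\beta$, it vanishes at $z=0$ together with its derivative. Its second derivative is bounded by $CD^{-q}$ for $|z|\le\frac14$. Adding the term that contains $L$, and using \eqref{size}, we get
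\begin{equation}\label{H2}
H\ge(cL-C)z^2D^{-q}\qquad\mbox{for }|z|\le1/4 .
\end{equation}
The constants in \eqref{H1} and \eqref{H2} do not depend on $L$.

Let $v$ be a competitor that equals $w$ outside a bounded open set $A$. By convexity and Young's inequality,
\[
\mathcal R:=|\nabla v|^p-|\nabla w|^p-X\cdot\nabla(v-w)\ge\max\Big\{0,\ \tfrac12|\nabla v|^p-CD^{-q}\Big\}.
\]
Integration by parts gives
\[
J(v,A)-J(w,A)=\int_{\mathbb R^n}\big(\mathcal R+H(v,x)\big)\,dx .
\]
Let $z$ and $\mathcal T$ be as in Lemma \ref{hardy}, where now $\gamma=n-q$. That lemma and Young's inequality give
\[
C_4\int_{\{|z|\ge1/4\}}D^{-q}\le\int_{\mathcal T}\Big(\tfrac12|\nabla v|^p+CD^{-q}\Big)\le\int_{\mathcal T}\big(\mathcal R+C_5D^{-q}\big).
\]
By \eqref{H2} we can fix $L$, independently of $v$, so that $H\ge0$ for $|z|\le\frac14$ and $H\ge C_5D^{-q}$ for $\frac18\le|z|\le\frac14$. Then, by \eqref{H1},
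\[
J(v,A)-J(w,A)\ge\int_{\mathcal T}\big(\mathcal R+C_5D^{-q}\big)-C_4\int_{\{|z|\ge1/4\}}D^{-q}\ge0 .
\]
Thus $u=w-1$ is a minimizer, and part (ii) is proved. \qed

\section{Proof of Theorem \ref{thm3}}

We prove a one-sided statement that allows measurable coefficients. It is written in the variable $t=1+\tau\in[0,2]$.

\begin{theorem}\label{thm4}
Let $p>1$ and $E=F(\xi,t,x)+W(t,x)$, where $F$ and $W$ are Borel functions with
\[
\lambda|\xi|^p\le F(\xi,t,x)\le\Lambda|\xi|^p,\qquad\omega_-(t)\chi_{\{t\le1\}}\le W(t,x)\le\omega_+(t)
\]
for some moduli $\omega_\pm$. Assume one of the following:
\begin{itemize}
\item[(a)] there is $\theta\in(0,\frac12]$ such that $W(\cdot,x)$ is nondecreasing on $[0,\theta]$ for every $x$;
\item[(b)] $W(t,x)=a(x)W_0(t)$, where $\lambda\le a\le\Lambda$ and $W_0$ is continuous.
\end{itemize}
Then there are $Q_0>1$ and $\delta,R_0>0$, depending only on $n,p,\lambda,\Lambda,\omega_\pm$ and on $\theta$ or $W_0$, such that every $Q_0$-minimizer $w$ with $w(0)\ge1$ satisfies $V_R\ge\delta R^n$ for all $R\ge R_0$ with $B_R\subset\Omega$.
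\end{theorem}

Theorem \ref{thm3} follows by applying case (b) to $1\pm u$. Here $W_0(t)=W(\pm(t-1))$, and the moduli are $\omega_+(t)=\max_{[0,t]}W_0$ and $\omega_-(t)=\min_{[\min\{t,1\},1]}W_0$. By Theorem \ref{thm2}, one can neither omit the alternative (a)/(b) nor allow arbitrary $Q$.

\subsection{Two preliminary inequalities}
In case (b) we put $\theta=\frac12$. We shall take $Q_0\le2$, so \eqref{start}, \eqref{upper} and Lemma \ref{small} hold with constants independent of $Q_0$. Constants $c,C$ now depend only on the data listed in the theorem.

Let $r_*=r_{\theta/4}$. Below we choose $\sigma>0$, then $R_1\ge\max\{r_*,r_\sigma\}$, and then $Q_0$. We set $\delta=\min\{\delta_{\theta/4},\delta_\sigma\}$ and $R_0=8R_1$. Suppose, for a contradiction, that $V_R<\delta R^n$ for some $R\ge R_0$ with $B_R\subset\Omega$. By Lemma \ref{small},
\begin{equation}\label{sigma}
\fint_{B_{R_1}}w\le\sigma .
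\end{equation}
The same lemma shows that $w\le\theta/2$ on at least half of each ball $B_{r_*}(x)$ with $x\in B_{R_1}$. Apply the Poincar\'e inequality to $(w-\theta/2)_+$ in these balls, and integrate over $x\in B_{r+r_*}$. We obtain
\begin{equation}\label{P}
|\{w\ge\theta\}\cap B_r|\le C\int_{B_{r+2r_*}}|\nabla(w-k)_+|^p\qquad\mbox{if }0\le k\le\frac\theta2,\quad r+2r_*\le R_1 .
\end{equation}
Next, if a competitor $v$ equals $w$ outside $A\subset B_{R_1}$, then \eqref{Qmin} and the boundedness of $W$ give
\begin{equation}\label{M}
\lambda\int_A|\nabla w|^p\le\int_A\Big\{2\Lambda|\nabla v|^p+W(v,x)-W(w,x)\Big\}+C(Q_0-1)|A| .
\end{equation}
The constants in \eqref{P} and \eqref{M} do not depend on $\sigma$ or $R_1$.

\subsection{Monotone potentials}
Assume (a), and let $Q_0=1+R_1^{-p}$. As in \cite{Z}, we run a De Giorgi iteration at levels close to the well. The new point is that \eqref{P} leads to a Caccioppoli inequality with the natural scaling.

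Let $0<k\le k_0\le\theta/2$, and write
\[
A(k,r)=\{w>k\}\cap B_r,\qquad I(r)=\int_{A(k,r)}|\nabla w|^p .
\]
Given $0<r<s\le R_1$, put $s'=(r+s)/2$. Divide $B_{s'}\setminus B_r$ into $N$ annuli $\Gamma_i=B_{r_i}\setminus B_{r_{i-1}}$ of equal width, with cutoffs $\zeta_i$ as in Section 2. We use \eqref{M} with
\[
v=w-\zeta_i(w-k)_+,\qquad A=A(k,r_i).
\]
In $A\cap B_{r_{i-1}}$ we have $v=k$. Where $w\le\theta$, monotonicity gives $W(v,x)-W(w,x)\le0$. Where $w>\theta$, this difference is at most $\omega_+(k_0)$ in $B_{r_{i-1}}$, and at most $\omega_+(2)$ in $\Gamma_i$. Averaging over $i$, and using $Q_0-1\le(s-r)^{-p}$, we find
\[
I(r)\le\frac CNI(s)+C\Big(\omega_+(k_0)+\frac1N\Big)|\{w>\theta\}\cap B_{s'}|+\frac{CN^p}{(s-r)^p}|A(k,s)| .
\]
Moreover,
\[
|\{w>\theta\}\cap B_{s'}|\le CI(s)+\frac C{(s-r)^p}|A(k,s)| .
\]
Indeed, this follows from \eqref{P} if $s-r\ge4r_*$, and from $\{w>\theta\}\subset\{w>k\}$ otherwise. Fix $N$ large and $k_0$ small, so that the total coefficient of $I(s)$ is at most $\frac12$. Lemma \ref{iteration} then gives
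\begin{equation}\label{cacc}
\int_{A(k,r)}|\nabla w|^p\le\frac C{(s-r)^p}|A(k,s)|,\qquad0<k\le k_0,\quad0<r<s\le R_1 .
\end{equation}

For $j\ge0$ set
\[
h_j=k_0(1-2^{-j-1}),\qquad s_j=\tfrac12R_1(1+2^{-j}),\qquad y_j=R_1^{-n}|A(h_j,s_j)| .
\]
Let $\zeta$ be a cutoff between the radii $s_{j+1}$ and $(s_j+s_{j+1})/2$. The Sobolev inequality, H\"older's inequality and \eqref{cacc} yield
\[
(h_{j+1}-h_j)|A(h_{j+1},s_{j+1})|^{\frac{n-1}n}\le C\int\big|\nabla\big(\zeta(w-h_j)_+\big)\big|\le\frac{C2^j}{R_1}|A(h_j,s_j)| .
\]
Hence $y_{j+1}\le C16^jy_j^{n/(n-1)}$, while $y_0\le C\sigma$ by \eqref{sigma}. These constants do not depend on $\sigma$ or $R_1$. So we can fix $\sigma$ small enough that $y_j\to0$, and take $R_1=\max\{r_*,r_\sigma\}$. Then $w\le k_0$ in $B_{R_1/2}$, which contradicts $w(0)\ge1$.

\subsection{Continuous potentials}
Assume (b), and take $\sigma=\theta/4$. We tilt $W_0$ by a small linear function to find a level above which it grows at least linearly. Tilting, and averaging over the position of a radial competitor, are both used in \cite{SZ}. Here we combine them without appealing to an Euler-Lagrange equation.

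Let $0<\epsilon<\min\{1,\min_{[1/4,1]}W_0\}$. Until $\epsilon$ is fixed, constants $C$ do not depend on it. Let $k$ be a minimum point of $W_0(t)-\epsilon t$ on $[0,1]$. Then $W_0(k)\le\epsilon k\le\epsilon$, so $k\le\frac14=\frac\theta2$. Define
\[
G(t)=\begin{cases}0,&0\le t\le k,\\W_0(t)-W_0(k),&k\le t\le1,\\1,&1<t\le2 .\end{cases}
\]
By the choice of $k$,
\begin{equation}\label{G}
\frac\epsilon2(t-k)_+\le G(t)\le C .
\end{equation}
Since $p>1$, the number $T=\int_k^2G^{-1/p}$ is finite. Let $U:[0,T]\to[k,2]$ be the inverse of $t\mapsto\int_k^tG^{-1/p}$, extended by $k$ to the left and by $2$ to the right. Then $U$ is Lipschitz, and $(U')^p=G(U)$ a.e.\ in $\{U<2\}$.

For $0<s\le R_1-T$ put
\[
v_s(x)=U(|x|-s),\qquad A_s=\{w>v_s\},
\]
so that $\{w>k\}\cap B_s\subset A_s\subset B_{s+T}$. Almost everywhere in $A_s$ we have $|\nabla v_s|^p=G(v_s)$. Adding and subtracting $a(x)W_0(k)$, we also have there
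\[
W(v_s,x)-W(w,x)\le CG(v_s)-\lambda G(w)\chi_{\{w\le1\}}+\Lambda\epsilon\chi_{\{w>1\}} .
\]
Define
\[
I(r)=\int_{B_r}\Big\{|\nabla(w-k)_+|^p+G(w)\chi_{\{w\le1\}}\Big\}.
\]
Then \eqref{M}, with the competitor $\min\{w,v_s\}$, gives
\begin{equation}\label{Is}
I(s)\le C\int_{A_s}G(v_s)+C\epsilon|\{w>1\}\cap B_{s+T}|+C(Q_0-1)R_1^n .
\end{equation}
For fixed $x$, the substitution $t=U(|x|-s)$ and \eqref{G} show that
\[
\int_{\mathbb R}G\big(U(|x|-s)\big)\chi_{\{U(|x|-s)<w(x)\}}\,ds=\int_0^{w(x)}G(t)^{1-\frac1p}dt\le C(w(x)-k)_+\le\frac C\epsilon G(w(x)).
\]
Let $L=\epsilon^{-2}+T+2r_*$, and suppose that $0<r\le R_1-L$. Average \eqref{Is} over $s\in[r,r+\epsilon^{-2}]$. Since $G=1$ on $(1,2]$, we obtain
\begin{align*}
I(r)&\le C\epsilon\int_{B_{r+L-2r_*}}G(w)+C(Q_0-1)R_1^n\\
&\le C_6\,\epsilon\,I(r+L)+C(Q_0-1)R_1^n,
\end{align*}
where the second line uses \eqref{P} on the set $\{w>1\}$.

Fix $\epsilon$ so that $C_6\epsilon\le\frac12$. This also fixes $L$. Let $r_0=1+2r_*$ and $R_1=r_0+jL$, with $j$ a positive integer. By \eqref{start} and \eqref{P}, $I(r_0)\ge c$. By \eqref{upper}, $I(R_1)\le CR_1^{n-1}$. Iterating $j$ times gives
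\[
c\le C2^{-j}(r_0+jL)^{n-1}+C(Q_0-1)(r_0+jL)^n .
\]
This is false if we choose first $j$ large and then $Q_0$ close to $1$. The proof of Theorem \ref{thm4} is complete. \qed

\end{document}
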